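\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\fin}{f_{\rm in}}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title{Sharp rates of vacuum filling for the Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how fast solutions of the non-cutoff Boltzmann equation in the whole space fill vacuum. Suppose that the initial data is positive on the product of a ball in $x$ and a ball of radius $r$ in $v$, and let $d(x)$ be the distance to the first ball. If $\gamma+2s\le2$ and the velocity moment of order $(\gamma+2s)_+$ stays bounded, then $f\ge t^{\,b|v|^2+C(1+d(x)^2/t^2)}$ for every $b>r^{-2}$ and all small $t$. An upper bound shows that the form of this estimate and the constant $r^{-2}$ are optimal, and we obtain a Varadhan formula for the mass density. We also prove lower bounds for harder potentials, and a lower bound by a global Maxwellian for large times.
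\end{abstract}

\maketitle

\section{Introduction}

We study the phase space density $f(t,x,v)\ge0$ of a rarefied gas, defined for $t\in[0,T]$ and $x,v\in\R^3$, which evolves by the Boltzmann equation
\begin{equation}\label{e:B}
\partial_tf+v\cdot\nabla_xf=Q(f,f)=\int_{\R^3}\int_{\mathbb S^2}B(v-v_*,\sigma)\big(f(v_*')f(v')-f(v_*)f(v)\big)\dd\sigma\dd v_*.
\end{equation}
Here $v'$ and $v_*'$ are the two points $\frac12(v+v_*\pm|v-v_*|\sigma)$. With $\theta$ the angle between $\sigma$ and $v-v_*$, we take
\[
B=|v-v_*|^\gamma\theta^{-2-2s}\tilde b(\cos\theta),\qquad\gamma>-3,\quad s\in(0,1),
\]
where $\tilde b$ lies between two positive constants. Three exponents will be used throughout:
\[
\nu=(\gamma+2s)_+,\qquad\alpha=\max\{s,-\gamma/2\},\qquad\omega=\min\{1,3-\nu\}.
\]
Note that $\alpha<3/2$ and $\nu-2\alpha=\gamma$.

Henderson, Snelson, and Tarfulea \cite[Theorem 1.2]{HST} proved that vacuum disappears at once: for $t>0$,
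\begin{equation}\label{e:HST}
f(t,x,v)\ge\mu(t,x)e^{-\eta(t,x)|v|^2}.
\end{equation}
They assume $\gamma<1$, bounded velocity moments up to order $\max\{2,\gamma+2s\}$, and an $L^p_v$ bound if $\gamma+2s<0$. The functions $\mu$ and $\eta$ are controlled on compact sets, and the theorem gives no rate as $t\to0$, $|x|\to\infty$, or $t\to\infty$. Our aim is to find these functions.

By a solution we mean a nonnegative continuous function on $[0,T]\times\R^6$ that, for $t>0$, is $C^1$ in $(t,x)$, is $C^2$ in $v$, and satisfies \eqref{e:B} pointwise. The only conditional assumption in our lower bounds is
\begin{equation}\label{e:hydro}
\int_{\R^3}\vv^\nu f(t,x,v)\dd v\le K_0\qquad\text{for all }t,x.
\end{equation}
For $\gamma+2s\le0$, this is a bound on the mass density alone. Of $\fin=f(0,\cdot,\cdot)$ we ask that
\begin{equation}\label{e:core}
\fin\ge\delta\quad\text{on }B_a(x_0)\times B_r(v_0)
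\end{equation}
for some $\delta,a,r>0$, and we put $d(x)=\dist(x,B_a(x_0))$.

\begin{theorem}\label{t:main}
Let $\gamma+2s<3$, and let $f$ be a solution satisfying \eqref{e:hydro} and \eqref{e:core}. For each $b>r^{-2}$ there are $t_0\in(0,1)$ and $C$ such that, on $(0,T]\times\R^6$,
\begin{align}
f(t,x,v)&\ge t^{\,b|v|^2+C(1+d(x)^2/t^2+d(x)^{2/\omega})}&&\text{if }t\le t_0,\label{e:short}\\
f(t,x,v)&\ge e^{-C(1+|v|^2+d(x)^{2/\omega})}&&\text{if }t\ge t_0.\label{e:later}
\end{align}
If $\gamma+2s\le2$, then $\omega=1$, so both bounds are Gaussian in $(x,v)$. In that case we also have
\begin{equation}\label{e:density}
\int_{\R^3}f(t,x,v)\dd v\ge t^{\,b\,d(x)^2/t^2+C}\qquad\text{if }t\le t_0.
\end{equation}
The constants depend only on the kernel, $K_0$, $\delta$, $a$, $r$, $b$, an upper bound for $|v_0|$, and, in \eqref{e:later} only, on $T$.
\end{theorem}

Thus $\eta$ in \eqref{e:HST} can be taken independent of $x$, and equal to $b\log(1/t)$ for small $t$. The hypotheses are weaker than those of \cite{HST}. For the well-distributed data considered there, one recovers a bound uniform in $x$ by applying Theorem \ref{t:main} to a ball near each $x$.

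The next theorem shows that these rates are the true ones.

\begin{theorem}\label{t:upper}
Let $\gamma+2s\le2$. Let $f$ be a solution such that, for some $N_0,\eta_0>0$, one of the following holds on $[0,T]\times\R^6$:
\begin{equation}\label{e:decay}
\text{\rm(a)}\ \ f\le N_0e^{-\eta_0|v|^2};\qquad\qquad\text{\rm(b)}\ \ \gamma\le0\ \text{ and }\ f\le N_0\vv^{-7}.
\end{equation}
Suppose that $\fin$ vanishes outside $\Omega\times B_r(v_0)$, where $\emptyset\ne\Omega\subset\R^3$. For each $b\in(0,r^{-2})$ there are $t_0,C>0$ such that
\[
f(t,x,v)\le t^{\,b\max\{|v|^2,\ \dist(x,\Omega)^2/t^2\}-C}\qquad\text{on }(0,t_0]\times\R^6.
\]
\end{theorem}

\begin{corollary}\label{c:varadhan}
In the setting of Theorem \ref{t:upper}, suppose that $\{\fin>0\}=\Omega\times\{|v-v_0|<r\}$. Then, for every $x\in\R^3$,
\begin{gather}
\lim_{t\to0}\frac{t^2}{\log(1/t)}\log\int_{\R^3}f(t,x,v)\dd v=-\frac{\dist(x,\Omega)^2}{r^2},\label{e:varadhan}\\
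\lim_{t\to0}\ \limsup_{|v|\to\infty}\left|\frac{\log f(t,x,v)}{|v|^2\log(1/t)}+\frac1{r^2}\right|=0.\label{e:tail}
\end{gather}
\end{corollary}

Every nonzero, nonnegative $\fin\in C_c^\infty$ launches a local solution satisfying \eqref{e:decay} if $\gamma<0$ \cite[Theorem 1.1 and the comments after it]{HST2}, or if $s<1/2$ and $-3/2<\gamma<1-2s$ \cite[Theorem 1.1]{AMUXY}. For these solutions the corollary is unconditional. The two ranges together contain all inverse power laws, for which $\gamma=1-4s$.

For large times, the natural objects of comparison are global Maxwellians such as $e^{-|v|^2-|x-tv|^2}$, which solve \eqref{e:B} exactly.

\begin{theorem}\label{t:long}
Let $\gamma+2s<2$, and let $f$ be a solution on $[0,\infty)$ satisfying \eqref{e:hydro} and \eqref{e:core}. Let $K\le K_0$ be a continuous function with $\int\vv^\nu f(t,x,v)\dd v\le K(t)$, and put $J(t)=1+\int_1^t\tau^{2\alpha}K(\tau)\dd\tau$. Then
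\[
f(t,x,v)\ge\exp\Big(-C\big(|v|^2+|x-x_0-tv|^2+J(t)^{2/(2-\nu)}\big)\Big)\qquad\text{for all }t\ge1,
\]
where $C$ depends only on the kernel, $K_0$, $\delta$, $a$, $r$, and $|v_0|$.
\end{theorem}

One may always take $K=K_0$, so that $J$ grows polynomially. If $\gamma>-2$ and $K(t)=O(t^{-3})$, which is the rate of free streaming, then $J$ is bounded and $f$ stays above one fixed global Maxwellian for all $t\ge1$.

Some questions remain open. We do not know whether the exponent $2/\omega$ is optimal for $\gamma+2s>2$, or whether the term involving $J$ is optimal. We also do not identify the best constant in front of $d^2/t^2$ in the pointwise bound \eqref{e:short}.

\subsection{Prior lower bounds}

For the homogeneous equation with cutoff, lower bounds were first obtained by Carleman \cite{Carleman}, and Maxwellian ones by Pulvirenti and Wennberg \cite{PW}. Mouhot \cite{Mouhot} treated the inhomogeneous equation on the torus, and Briant \cite{Briant} treated convex domains with vacuum. Without cutoff, their bounds decay faster than a Gaussian and depend on derivatives of $f$. Imbert, Mouhot, and Silvestre \cite{IMS} reached the Gaussian rate under hydrodynamic bounds that exclude vacuum. A recent Gaussian bound near the initial time, for cutoff hard potentials on the torus, is in \cite{HJKLP}. Solutions of the cutoff equation that start close to a global Maxwellian are studied in \cite{BGGL}.

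The closest work to ours is \cite{HST}. From it we take the plan of alternating free flight with spreading in velocity. The use of the gain term at a contact point comes from \cite{IMS}, and Proposition \ref{p:velocity} refines the iteration of \cite{PW}. At positions where $f$ is already of order one, the iterations in those papers give $\eta=O(\log(1/t))$ once the constants are tracked. To our knowledge, the sharp constant, the rates inside the vacuum, and the matching upper bound are new.

\subsection{Method of proof}

The exponents have a simple heuristic explanation. By conservation of energy, a particle of speed $V$ needs about $V^2/r^2$ ancestors, and each collision among them costs a factor of $t$. To reach $x$ by time $t$, it needs speed $d(x)/t$.

The proof follows this count. Lemma \ref{l:push} carries a lower bound along a free flight, with a loss that is negligible on this scale. Lemma \ref{l:collide} performs one collision at the cost of one power of time. The main difficulty comes from large $d(x)$. A single flight from the initial ball would require a very narrow beam, for which the loss from grazing collisions is too large. A chain of flights avoids this, but rebuilding the Gaussian after each flight multiplies its coefficient by a constant. Proposition \ref{p:space} resolves this with an induction on scales that keeps the coefficient of $|v|^2$ fixed. Slow particles are produced from four fast ones, and are then used to turn a single fast particle through many small angles.

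\subsection{Comparison with the heat equation}

Varadhan's formula \cite{Varadhan} for the heat kernel states that $t\log p_t(x,y)\to-d(x,y)^2/4$, where $d$ is the distance determined by the diffusion coefficients. Formula \eqref{e:varadhan} has the different scale $t^2/\log(1/t)$, and it does not involve the collision kernel. Its constant is set by the range of the initial velocities.

\subsection{Notation}

Balls are closed, $\vv=(1+|v|^2)^{1/2}$, and $\cT=\partial_t+v\cdot\nabla_x$. We set
\[
\cC_\tau(t,x)=[t-\tau,t]\times B_\tau(x),\qquad\phi_{\bar v,\rho}(v)=\big(1-|v-\bar v|^2/\rho^2\big)_+.
\]
Constants determined by the kernel and $K_0$ are called universal. The values of $c$ and $C$ may change from line to line.

\subsection{Outline of the paper}

Section \ref{s:prelim} collects estimates for the collision operator. Theorems \ref{t:main} and \ref{t:long} are proved in Section \ref{s:main}. Theorem \ref{t:upper} and Corollary \ref{c:varadhan} are proved in Section \ref{s:upper}.

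\section{Preliminaries}\label{s:prelim}

\subsection{Carleman decomposition}

Replacing $B(\cdot,\sigma)$ by $(B(\cdot,\sigma)+B(\cdot,-\sigma))1_{\theta\le\pi/2}$ does not change $Q(f,f)$, and we make this replacement. On pairs of orthogonal vectors, define a measure $\Sigma$ by
\[
\int F\dd\Sigma=\int_{\R^3}\frac1{|h|}\int_{z\perp h}F(h,z)\dd z\dd h=\int_{\R^3}\frac1{|z|}\int_{h\perp z}F(h,z)\dd h\dd z.
\]
Both expressions integrate $F$ against the Dirac mass at $h\cdot z=0$, so $\Sigma$ is symmetric in $(h,z)$. Write $\Delta_hg(v)=\frac12(g(v+h)+g(v-h))-g(v)$. The next lemma combines Carleman's variables $v'=v+h$, $v_*'=v+z$ with the cancellation lemma. It is the only outside result that our proofs use.

\begin{lemma}[{\cite[Sections 4 and 5]{Silvestre}, \cite{ADVW}}]
We have $Q=Q_{\rm s}+Q_{\rm ns}$, where
\[
Q_{\rm s}(f,g)(v)=\int f(v+z)\,\Delta_hg(v)\,k(h,z)\dd\Sigma,\qquad Q_{\rm ns}(f,g)(v)=c_0\,g(v)\int_{\R^3}f(v+z)|z|^\gamma\dd z.
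\]
Here $c_0>0$, and $k$ depends only on $|h|,|z|$ and is comparable to $|h|^{-2-2s}|z|^{\gamma+2s+1}1_{|h|\le|z|}$.
\end{lemma}

\subsection{The collision operator at a contact point}

In this subsection, constants depend only on the kernel. For $\kappa>0$ and $f\ge0$, define the truncated gain term
\[
\Gamma_\kappa f(v)=\int_{|h|\ge\kappa}f(v+h)f(v+z)k(h,z)\dd\Sigma.
\]

\begin{lemma}\label{l:contact}
Let $f\ge0$ be $C^2$ on $\R^3$, with $\int\langle w\rangle^\nu f(w)\dd w\le K$. Suppose that $\beta>0$ and that $\Delta_hf(v)\ge-\beta|h|^2f(v)$ for $|h|\le\beta^{-1/2}$. Then
\[
Q(f,f)(v)\ge\Gamma_{\beta^{-1/2}}f(v)-CK\vv^\nu\beta^\alpha f(v).
\]
\end{lemma}

\begin{proof}
For every $h$,
\[
\Delta_hf(v)\ge\tfrac12\big(f(v+h)+f(v-h)\big)1_{|h|\ge\beta^{-1/2}}-\min\{1,\beta|h|^2\}f(v).
\]
Since $\int_{\R^2}\min\{1,\beta|h|^2\}|h|^{-2-2s}\dd h=C\beta^s$, we get
\[
Q(f,f)(v)\ge\Gamma_{\beta^{-1/2}}f(v)+f(v)\int f(v+z)\big(c_0|z|^\gamma-C\beta^s|z|^{\gamma+2s}\big)\dd z.
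\]
If $\gamma+2s\ge0$, use $|z|^\nu\le C\vv^\nu\langle v+z\rangle^\nu$. If $\gamma+2s<0$, the last bracket is nonnegative for $|z|\le c\beta^{-1/2}$, and is at least $-C\beta^{-\gamma/2}$ for all other $z$.
\end{proof}

This use of $Q_{\rm ns}$ is what makes an $L^p$ bound unnecessary. Let $\phi=\phi_{\bar v,\rho}$ and $m\ge1$. Where $\phi>0$, convexity of the $m$th power gives $\Delta_h(\phi^m)\ge m\phi^{m-1}\Delta_h\phi\ge-m\phi^{m-1}|h|^2/\rho^2$. Therefore, if a positive multiple of $\phi^m$ touches $f$ from below at a point $v$ with $\phi(v)>0$, Lemma \ref{l:contact} applies with
\begin{equation}\label{e:beta}
\beta=\frac m{\rho^2\phi(v)}.
\end{equation}

\begin{lemma}\label{l:gain}
Let $h_0\perp z_0$ and $2\kappa\le|h_0|,|z_0|\le P$. If $f\ge0$ satisfies $f\ge\ell_1$ on $B_\kappa(v+h_0)$ and $f\ge\ell_2$ on $B_\kappa(v+z_0)$, with $\ell_1,\ell_2>0$, then
\[
\Gamma_\kappa f(v)\ge c(\kappa/P)^{8+\gamma_+}P^{3+\gamma}\ell_1\ell_2.
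\]
\end{lemma}

\begin{proof}
Restrict the integral to $\kappa\le|h|,|z|\le2P$. By the symmetry of $\Sigma$, we may then replace $k$ by
\[
\tfrac12\big(k(h,z)+k(z,h)\big)\ge c\max\{|h|,|z|\}^{\gamma-1}\ge c(\kappa/P)^{\gamma_+}P^{\gamma-1}.
\]
If $|h-h_0|\le\kappa|h_0|/(4P)$, then $\dist(z_0,h^\perp)\le\kappa/2$, so $h^\perp\cap B_\kappa(z_0)$ has area at least $\kappa^2$. Hence $\Sigma(B_\kappa(h_0)\times B_\kappa(z_0))\ge c(\kappa^2/P)^3\kappa^2/P$, and the claim follows.
\end{proof}

Suppose $\rho/2\le|v-\bar v|\le\rho$. Choose orthogonal vectors $h_0,z_0$ of equal length with sum $\bar v-v$, and take $\kappa=\rho/10$. The two balls in Lemma \ref{l:gain} then lie in $B_{0.81\rho}(\bar v)$, where $\phi_{\bar v,\rho}\ge1/3$. So for such $v$,
\begin{equation}\label{e:ball}
f\ge\ell>0\ \text{ on }\{\phi_{\bar v,\rho}\ge1/3\}\qquad\Longrightarrow\qquad\Gamma_{\rho/10}f(v)\ge c\rho^{3+\gamma}\ell^2.
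\end{equation}

\begin{lemma}\label{l:strong}
If $f$ is a solution and $t>0$, then $f(t,x,\cdot)$ is either everywhere positive or identically zero.
\end{lemma}

\begin{proof}
Otherwise, take $\bar v$ with $f(t,x,\bar v)>0$, and let $v$ be a nearest zero. At $(t,x,v)$ we have $\cT f\le0$, whereas \eqref{e:ball} with $\rho=|v-\bar v|$ gives $Q(f,f)\ge\Gamma_{\rho/10}f>0$.
\end{proof}

\section{Proof of the main result}\label{s:main}

Throughout this section, $f$ is a solution satisfying \eqref{e:hydro}, and all times lie in $[0,T]$.

\subsection{Propagating lower bounds along free flights}

\begin{lemma}\label{l:push}
There is a universal $C_1$ with the following property. Let $0<\tau\le t$, $\rho>0$, and $\ell\in(0,1]$, and suppose that
\begin{equation}\label{e:source}
f\ge\ell\quad\text{on }\{t-\tau\}\times B_{2\rho\tau}(x-\tau\bar v)\times B_\rho(\bar v).
\end{equation}
Let $m\ge\max\{100,\log(1/\ell),\log(\langle\bar v\rangle/\rho)\}$ satisfy
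\[
L:=C_1\tau(\langle\bar v\rangle+\rho)^\nu(m/\rho^2)^\alpha\le m.
\]
Then $f(t,x,v)\ge e^{-L}\ell\,\phi_{\bar v,\rho}(v)^m$ for all $v$.
\end{lemma}

\begin{proof}
Write $\phi=\phi_{\bar v,\rho}$ and $\Lambda=L/(C_1\tau)$. Suppose that at some time and position, $f\ge u\phi^m$ on $\R^3$ with $u\in(0,1]$, and that equality holds at a point $v$ with $\phi(v)>0$. We claim that
\begin{equation}\label{e:touch}
Q(f,f)(v)\ge-C\Lambda u^{1-3/m}\phi(v)^m,
\end{equation}
with $C$ universal. Since $m\ge100$, Lemma \ref{l:contact} and \eqref{e:beta} give
\[
Q(f,f)(v)\ge\Gamma_{\rho/10}f(v)-C\Lambda u\,\phi(v)^{m-\alpha}.
\]
Thus \eqref{e:touch} holds if $\phi(v)\ge3/4$ or $Q(f,f)(v)\ge0$. In the remaining case, \eqref{e:ball} yields
\[
c\rho^{3+\gamma}9^{-m}u^2\le C\Lambda u\,\phi(v)^{m/2}.
\]
Because $\rho\ge e^{-m}\langle\bar v\rangle$, we have $\rho^{3+\gamma}/\Lambda=\rho^3m^{-\alpha}\big(\rho/(\langle\bar v\rangle+\rho)\big)^\nu\ge C^{-m}$. It follows that $\phi(v)\ge cu^{2/m}$. Hence $\phi(v)^{-\alpha}\le Cu^{-3/m}$, and \eqref{e:touch} holds in this case too.

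For $t'\in[t-\tau,t]$, define
\[
\zeta(t',x')=1-\frac Lm\cdot\frac{t'-t+\tau}{2\tau}-\frac{\big(|x'-x+(t-t')\bar v|-\rho(t-t')\big)_+^2}{(\rho\tau)^2},\qquad\psi=\ell\,\zeta_+^{m/3}.
\]
These functions are $C^1$, and $\cT\zeta\le-L/(2m\tau)$ for $v\in B_\rho(\bar v)$. Since $\ell^{3/m}\ge e^{-3}$, for such $v$ we have
\begin{equation}\label{e:psi}
\cT\psi\le-\frac{C_1\Lambda}{6e^3}\psi^{1-3/m}.
\end{equation}

Let $u(t',x')=\inf_{\{\phi>0\}}f(t',x',\cdot)/\phi^m$, which is nonnegative and upper semicontinuous. At each point of the compact set $\{\zeta\ge0\}$, Lemma \ref{l:strong} and \eqref{e:source} show that $f(t',x',\cdot)$ either vanishes identically or is positive on $B_\rho(\bar v)$. In both cases the infimum is attained and $u$ is continuous at that point. In the second case, this is because $1/u=\max_{B_\rho(\bar v)}\phi^m/f$ nearby.

Fix $\eps>0$. At time $t-\tau$ we have $u\ge\psi$, by \eqref{e:source}. If $u>\psi-\eps$ fails somewhere, there is therefore a first time $t'>t-\tau$, and a point $x'$, at which $u=\psi-\eps$. Let $v$ attain the infimum there. At $(t',x',v)$,
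\[
Q(f,f)=\cT f\le\phi(v)^m\,\cT\psi<0.
\]
If $u=0$, then $f(t',x',\cdot)\equiv0$ and this is impossible. If $u>0$, then $u\le\psi\le1$, and we contradict \eqref{e:touch} and \eqref{e:psi} once $C_1$ is large. Letting $\eps\to0$ gives $u(t,x)\ge\ell(1-L/(2m))^{m/3}\ge e^{-L}\ell$.
\end{proof}

\subsection{Spreading lower bounds to all velocities}

\begin{lemma}\label{l:collide}
Let $0<\tau<\min\{t,1\}$ and $\kappa\in(0,1]$. Let $h\perp z$, with $2\kappa\le|h|,|z|\le P$, and let $\vv\le P$. If $f\ge\ell_1>0$ on $\cC_\tau(t,x)\times B_{2\kappa}(v+h)$ and $f\ge\ell_2>0$ on $\cC_\tau(t,x)\times B_{2\kappa}(v+z)$, then
\[
f(t,x,v)\ge c_\kappa\tau P^{-p}\ell_1\ell_2.
\]
Here $p>0$ is universal, and $c_\kappa>0$ depends only on $\kappa$ and universal constants.
\end{lemma}

\begin{proof}
Lemma \ref{l:gain} gives $\Gamma_\kappa f\ge A:=c_\kappa P^{-8-\gamma_+}\ell_1\ell_2$ on $S=\cC_\tau(t,x)\times B_\kappa(v)$. As in Lemma \ref{l:strong}, this shows that $f$ has no zero in $S$. Let $\phi=\phi_{v,\kappa}$ and
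\[
\chi(t',x')=\big(1-(t-t')/\tau-|x'-x|^2/\tau^2\big)_+.
\]
Let $u>0$ be the largest number with $f\ge u\chi\phi^2$ on $S$. Equality holds at some point where $\chi\phi>0$. At that point, Lemma \ref{l:contact} and \eqref{e:beta} give
\[
5uP/\tau\ge u\phi^2\,\cT\chi\ge\cT f\ge A-C_\kappa P^\nu u\,\phi^{2-\alpha}.
\]
As $\alpha<2$, we conclude that $f(t,x,v)\ge u\ge c_\kappa\tau P^{-1-\nu}A$.
\end{proof}

\begin{proposition}\label{p:velocity}
Let $0<R'<R$, $0<\tau<\min\{t,1\}$, and $\ell\in(0,1]$. If $f\ge\ell$ on $\cC_\tau(t,x)\times B_R(\bar v)$, then
\[
f(t,x,v)\ge(c\tau\ell)^{1+|v-\bar v|^2/R'^2}\qquad\text{for all }v,
\]
where $c\in(0,1]$ depends only on $R$, $R'$, an upper bound for $|\bar v|$, and universal constants.
\end{proposition}

\begin{proof}
Put $\kappa=\min\{1,(R-R')/11\}$, $R_n=R'\sqrt n+11\kappa$, and $q=1+p/2$. Let $\mu=5^{-q}c'\tau\ell$, with $c'\le1$ specified below. We show by induction that
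\[
f\ge\ell_n:=\ell\,n^q\mu^{n-1}\qquad\text{on }\cC_{\tau/n}(t,x)\times B_{R_n}(\bar v).
\]
Since $\ell_n\ge\mu^n$, this proves the proposition. Since $\ell_n\le\ell$ and $R_1\le R$, we need only consider $n\ge2$ and $R<|v-\bar v|\le R_n$.

Write $n=n_1+n_2$, with integers $n_i\in[n/3,2n/3]$. Then write $v-\bar v=w_1+w_2$, with $w_1\perp w_2$ and $|w_i|=\sqrt{n_i/n}\,|v-\bar v|$. We have $|w_i|\ge2\kappa$. We also have $|w_i|+2\kappa\le R_{n_i}$, because $11\sqrt{2/3}+2<11$. Finally, $\tau/n+\tau/(2n)\le\tau/n_i$. Lemma \ref{l:collide} therefore applies at each point of $\cC_{\tau/n}(t,x)$, with time step $\tau/(2n)$, $h=-w_2$, $z=-w_1$, and $P=C\sqrt n$. For a constant $c'$ independent of $n$, it gives
\[
f\ge c'\tau n^{-q}\ell_{n_1}\ell_{n_2}=\ell\,(5n_1n_2/n)^q\mu^{n-1}\ge\ell_n.\qedhere
\]
\end{proof}

\subsection{Spreading lower bounds to all positions}

\begin{proposition}\label{p:space}
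Let $\nu<3$. There is $N\ge2$, depending only on $\omega$, with the following property. Given $b,C_0>0$, there are $C_*$ and $t_0\in(0,1/e]$, depending only on $b$, $C_0$, and universal constants, such that if $\bar t\le t_0$, $y\in\R^3$, and
\begin{equation}\label{e:base}
f(t,x,v)\ge t^{\,b|v|^2+C_0}\qquad\text{for }0<t\le\bar t,\ \ |x-y|\le13Nt,\ \ v\in\R^3,
\end{equation}
then for every $V\ge1$,
\begin{equation}\label{e:H}
f(t,x,v)\ge t^{\,W^2(b+C_*(V/W)^{\omega/4})}\qquad\text{for }(t,x)\in\cD_V,\ \ W\ge\max\{V,|v|\}.
\end{equation}
Here $\cD_V=\{(t,x):0<t\le\bar t,\ |x-y|\le\min\{Vt,V^\omega\}\}$.
\end{proposition}

\begin{proof}
We will choose $N$, then a small $\xi_0\in(0,1)$ depending on $N$, then $C_*\ge C_0$, and last $t_0$. For $V\le13N$, the claim follows from \eqref{e:base}. It is therefore enough to prove it for $V>13N$, assuming it for $V/N$.

Fix $(t,x)\in\cD_V$. By \eqref{e:base}, we may assume $x\ne y$. Put
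\[
e=\frac{x-y}{|x-y|},\qquad\lambda=\log\frac1t\ge1,\qquad A=19b+1+20C_*N^{-\omega/4},
\]
and abbreviate $\cC_\tau=\cC_\tau(t,x)$. To each $W\ge V$, associate $\xi=(V/W)^{\omega/4}$ and $n=\lceil12N/\xi\rceil$. Then
\begin{equation}\label{e:sizes}
13N\le V\le\xi^4W,\qquad n\le13N/\xi\le\xi^3W.
\end{equation}
We will use Lemma \ref{l:collide} with $\kappa=1$, $P=100W$, and $\tau\ge t/(4n^2)$. If $t_0$ is small, its prefactor is then at least $ctW^{-2-p}\ge t^W$.

\medskip
\textbf{Step 1: the outgoing beam.} We claim that if $\max\{W,4V\}\le U\le63W$, then
\begin{equation}\label{e:beam}
f\ge t^{\,U^2(b+A\xi)}\qquad\text{on }\cC_{t/n}\times B_{U/n}(Ue).
\end{equation}
Take $(t',x',\bar v)$ in this set. We apply Lemma \ref{l:push} at $(t',x')$, with $\rho=U/n$ and $\tau=|x-y|/U$. The starting time $t''=t'-\tau$ satisfies
\[
1-t''/t\le1/n+V/U\le\min\{1/2,2\xi\},\qquad\text{so}\qquad\log(1/t'')\le(1+4\xi)\lambda.
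\]
Every $x''\in B_{2\rho\tau}(x'-\tau\bar v)$ satisfies
\[
|x''-y|\le\frac{t+3|x-y|}n\le\frac{\min\{Vt,V^\omega\}}{3N},
\]
so $(t'',x'')\in\cD_{V/N}$. Speeds in $B_\rho(\bar v)$ are at most $(1+\xi)U$, and $(1+4\xi)(1+\xi)^2\le1+19\xi$. The induction hypothesis thus gives \eqref{e:source} with
\[
\log(1/\ell)=m:=\lambda U^2\big(b+(A-1)\xi\big).
\]
Since $m\ge b\lambda U^2$ and $\langle\bar v\rangle/\rho\le3n\le3U$, this $m$ is admissible for small $t_0$. Moreover, as $2\alpha<3$,
\[
L\le C\xi^{-3}\lambda^\alpha|x-y|U^{\nu-1},
\]
where $C$ depends only on $b$, $N$, $C_*$, and universal constants. If $\nu\le2$, then $|x-y|U^{\nu-1}\le tVU\le t\xi^4U^2$. If $\nu>2$, then $|x-y|U^{\nu-1}\le V^\omega U^{2-\omega}\le\xi^4U^2$, and $\alpha=s$. In both cases,
\[
L\le C\max\{t\lambda^{1/2},\lambda^{s-1}\}\,\xi\lambda U^2\le\min\{1,b\}\,\xi\lambda U^2\le m
\]
for small $t_0$. Lemma \ref{l:push} gives $f(t',x',\bar v)\ge\exp(-m-\xi\lambda U^2)$, which is \eqref{e:beam}.

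\medskip
\textbf{Step 2: slow particles.} With $C_2=4\cdot63^2+3$, we claim that
\begin{equation}\label{e:slow}
f\ge t^{\,C_2W^2(b+A\xi)}\qquad\text{on }\cC_{t/(2n)}\times B_W(0).
\end{equation}
Let $|v|\le W$, and choose a unit vector $e'\perp e$. Put $v_\pm=v+20W(e\pm e')$, so that $v_+-v\perp v_--v$. Each of $v_\pm$ has the form $\zeta e+w$, with $w\perp e$ and $\zeta,|w|\in[19W,21W]$. The vectors
\[
h=-w-\tfrac12|w|e,\qquad z=-w+2|w|e
\]
are orthogonal. Both $v_\pm+h$ and $v_\pm+z$ have the form $Ue$ with $8W\le U\le63W$, and $U/n\ge4$ by \eqref{e:sizes}.

We use Lemma \ref{l:collide} with $\tau=t/(4n)$. It first takes us from \eqref{e:beam} to bounds on $\cC_{3t/(4n)}\times B_2(v_\pm)$, and then to a bound on $\cC_{t/(2n)}\times\{v\}$. The resulting exponent of $t$ is at most $4(63W)^2(b+A\xi)+3W$. Since $W\le A\xi W^2$, this proves \eqref{e:slow}.

\medskip
\textbf{Step 3: turning a fast particle.} Suppose that $\xi\le\xi_0$ and $|v|=W$. We claim that
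\begin{equation}\label{e:fast}
f(t,x,v)\ge t^{\,W^2(b+6A\xi)}.
\end{equation}
Let $W_1=2nV$, so that $W_1\le26N\xi^3W$. By \eqref{e:sizes}, we can fix $\xi_0$, depending only on $N$, so that
\[
4V\le W,\qquad2n^2\le W,\qquad W_1\le W,\qquad nC_2W_1^2\le\xi W^2.
\]
The integer associated with $W_1$ is at most $n$. Hence \eqref{e:slow}, used with $W_1$ in place of $W$, gives
\begin{equation}\label{e:helper}
f\ge t^{\,(b+A)\xi W^2/n}\qquad\text{on }\cC_{t/(2n)}\times B_{2n}(0).
\end{equation}

Choose unit vectors $e_0=v/W,e_1,\dots,e_j=e$, with $j\le n$ and with all consecutive angles equal to $\pi/n$. To do so, follow a great circle until the remaining angle is at most $2\pi/n$, and finish along two sides of an isosceles spherical triangle. Set $v^i=W\cos^{-i}(\pi/n)\,e_i$. Then $v^{i+1}-v^i$ is orthogonal to $v^i$ and has length at least $\pi W/n\ge2$. Since $\cos^n(\pi/n)\ge1-5/n$, we have $v^j=Ue$ with $W\le U\le(1+\xi)W$.

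Let $\tau=t/(2n^2)$. As $2j\le U/n$, the bound \eqref{e:beam} holds on $\cC_{j\tau}\times B_{2j}(v^j)$. For $i=j-1,\dots,0$, apply Lemma \ref{l:collide} at each point of $\cC_{i\tau}\times B_{2i}(v^i)$, with $h=v^{i+1}-v^i$ and $z=-v^i$. The bound from the previous stage provides $\ell_1$, and \eqref{e:helper} provides $\ell_2$. At $i=0$ we obtain a lower bound for $f(t,x,v)$, with exponent at most
\[
(1+3\xi)W^2(b+A\xi)+(b+A)\xi W^2+nW\le W^2\big(b+(4b+5A+1)\xi\big).
\]
This proves \eqref{e:fast}.

\medskip
\textbf{Step 4: closing the induction.} The exponent in \eqref{e:H} increases with $W$, so we may take $W=\max\{V,|v|\}$. If $\xi\le\xi_0$, then $W=|v|$ and we use \eqref{e:fast}. Otherwise we use \eqref{e:slow}. Either way, \eqref{e:H} follows provided that
\[
C_*\ge C_2(b/\xi_0+A)=C_2(b/\xi_0+19b+1)+20C_2N^{-\omega/4}C_*.
\]
Choose $N$ with $20C_2N^{-\omega/4}\le1/2$. The inequality then holds for all large $C_*$.
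\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{t:main}]
We may assume $\delta\le1$. Constants now have the dependence stated in the theorem. Fix $b'\in(r^{-2},b)$, and radii $r_2<r_1<r$ with $r_2^{-2}<b'$.

\medskip
\textbf{Step 1: inside the initial ball.} Apply Lemma \ref{l:push} with $\tau=t$, $\bar v=v_0$, $\rho=r$, $\ell=\delta$, and a fixed large $m$. For small $t$, it gives $f\ge\delta_1>0$ when $|x-x_0|\le a-(|v_0|+2r)t$ and $v\in B_{r_1}(v_0)$. Let $C_3=|v_0|+2r+1$. For small $t$ and $|x-x_0|\le a-C_3t$, Proposition \ref{p:velocity} with $\tau=t/2$ now gives
\begin{equation}\label{e:inside}
f(t,x,v)\ge(ct)^{1+|v-v_0|^2/r_2^2}\ge t^{\,b'|v|^2+C_0}.
\end{equation}

\medskip
\textbf{Step 2: all positions.} Given $x$ and a small $\bar t$, let $y$ be the point of $B_{a-(C_3+13N)\bar t}(x_0)$ nearest to $x$. By \eqref{e:inside}, Proposition \ref{p:space} applies with $b'$ in place of $b$. We have $(\bar t,x)\in\cD_V$ for
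\[
V=1+|x-y|/\bar t+|x-y|^{1/\omega}\le C\big(1+d(x)/\bar t+d(x)^{1/\omega}\big).
\]
For $W=\max\{V,|v|\}$, Young's inequality gives $b'W^2+C_*V^{\omega/4}W^{2-\omega/4}\le b|v|^2+CV^2$. This proves \eqref{e:short}.

\medskip
\textbf{Step 3: the mass density.} Let $\nu\le2$. Since Step 2 applies to any coefficient above $r^{-2}$, for small $t$ we have
\begin{equation}\label{e:bprime}
f\ge t^{\,b'|v|^2+C'(1+d(x)^2/t^2)}.
\end{equation}
Fix $\eps\in(0,1/2)$ with $(1+\eps)^3b'\le(1-\eps)^2b$. Then fix a small $\iota>0$ and a large $U_0\ge1/\iota$ such that
\[
b'(1+2\iota)^2U^2+C'(1+9\iota^2U^2/\eps^2)\le(1+\eps)b'U^2\qquad\text{for }U\ge U_0.
\]
Put $\tau=(1-\eps)t$ and $U=d(x)/\tau$. If $U\le U_0$, then \eqref{e:density} follows by integrating \eqref{e:bprime} over $B_1(0)$.

Otherwise, let $y$ be the point of $B_a(x_0)$ nearest to $x$. Take $\rho=\iota U$ and any $\bar v\in B_1((x-y)/\tau)$. The set in \eqref{e:source} lies at time $\eps t$. Its positions are within $3\iota Ut$ of $y$, and its speeds are at most $(1+2\iota)U$. For small $t$, \eqref{e:bprime} therefore gives \eqref{e:source} with
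\[
\log(1/\ell)=m:=(1+\eps)^2b'U^2\log(1/t).
\]
Also $L\le Ct\log^\alpha(1/t)\,U^2\le\eps m$ for small $t$. Lemma \ref{l:push} yields $f(t,x,\bar v)\ge e^{-(1+\eps)m}\ge t^{\,b\,d(x)^2/t^2}$. Integrating in $\bar v$ proves \eqref{e:density}. From now on $t_0$ is fixed.

\medskip
\textbf{Step 4: later times.} Assume $T\ge t_0$. For $t\in[t_0/2,T]$ and $x\in B_1(x_0)$, apply Lemma \ref{l:push} with $t-\tau=t_0/4$, $\bar v=0$, and $\rho\ge2$. By \eqref{e:short}, we may take $\log(1/\ell)=C\rho^{2/\omega}$. If $\alpha<1$, we ensure $L\le m$ by taking $\rho=2$ and $m$ large. If $\alpha\ge1$, then $\nu=0$ and $\omega=1$. With $m=C\rho^2$, the quantity $L$ is then bounded independently of $\rho$, so $L\le m$ for large $\rho$. In both cases,
\[
f\ge\delta_2>0\qquad\text{on }[t_0/2,T]\times B_1(x_0)\times B_1(0).
\]
Choose $t_1\le t_0/2$ small enough for \eqref{e:short} to hold at time $t_1$ with the parameters $\delta=\delta_2$, $a=r=1$, $v_0=0$, $b=2$. For $t\in[t_0,T]$, apply that estimate to the solution restarted at time $t-t_1$. This proves \eqref{e:later}.
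\end{proof}

\begin{remark}
The locally uniform bound \eqref{e:HST} also holds for $\gamma+2s\ge3$, and hence for every $\gamma>-3$. Indeed, \eqref{e:inside} did not use $\nu<3$. Start Lemma \ref{l:push} from a small time $t_1$, with $\bar v=(x-x_0)/(t-t_1)$ and $\rho=a/(4T)$. Since $\alpha=s<1$, we have $L\le m$ for large $m$. This bounds $f(t,x,\cdot)$ from below on $B_{\rho/2}(\bar v)$, locally uniformly in $t>t_1$ and $x$. As $\bar v$ is continuous in $(t,x)$, Proposition \ref{p:velocity} then applies on small cylinders.
\end{remark}

\subsection{Large times}

\begin{proof}[Proof of Theorem \ref{t:long}]
Let $Z=1+|v|^2+|x-x_0-tv|^2$, so that $\cT Z=0$. By \eqref{e:later}, there is $A$ with $f\ge e^{-AZ}$ at $t=1$. Fix $t_1>1$ and $\eps_0\in(0,1)$. With $P,M>0$ to be chosen, put
\[
\Phi=AZ+\frac{J(t)}{J(t_1)}\big(\vv^2+P^2\big)+\eps(t)Z^2,\qquad\eps(t)=\eps_0e^{M(t-t_1)}.
\]
We claim that $f>e^{-\Phi}$ for $1\le t\le t_1$. This holds at $t=1$. By \eqref{e:later} with $T=t_1$, it also holds outside a compact set. If the claim fails, there is thus a first contact point.

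Let $q=(1+t^2)|h|^2$. Then $\Delta_hZ=q$, and for $q\le1$,
\[
\Delta_h(Z^2)=2Zq+q^2+(h\cdot\nabla_vZ)^2\le7Zq.
\]
By convexity, $\Delta_he^{-\Phi}\ge-e^{-\Phi}\Delta_h\Phi$. So Lemma \ref{l:contact} applies at the contact point, with $\beta=2t^2(A+1+7\eps Z)$. There $\cT f\le-f\,\cT\Phi$, and therefore
\[
\frac{t^{2\alpha}K(t)}{J(t_1)}\big(\vv^2+P^2\big)+M\eps Z^2=\cT\Phi\le CK(t)\vv^\nu\beta^\alpha\le C_4t^{2\alpha}K(t)\big(\vv^\nu+\eps Z^2\big).
\]
The last step uses $\vv^\nu(\eps Z)^{\max\{1,\alpha\}}\le\eps Z^2$, which holds because $\nu=0$ when $\alpha>1$. The constant $C_4$ depends only on $A$ and the kernel.

Now $\vv^\nu\le P^{\nu-2}(\vv^2+P^2)$. The choices $P^{2-\nu}=C_4J(t_1)$ and $M>C_4t_1^{2\alpha}K_0$ thus give a contradiction. To finish, take $t=t_1$ and let $\eps_0\to0$.
\end{proof}

\section{Upper bounds and sharp asymptotics}\label{s:upper}

We compare $f$ with a Gaussian whose coefficient decreases in time, a familiar device in the local existence theory \cite{AMUXY}. Maxwellian upper barriers were used for the cutoff equation in \cite{GPV}. Estimates like part (b) of the next lemma appear in \cite{IMS2,HST2}.

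\begin{lemma}\label{l:upper}
{\rm(a)} Let $\gamma+2s\le2$ and $\lambda_1,\lambda_2\ge\kappa>0$. If $0\le g\le e^{-\lambda_1|v|^2}$ and $G=e^{-\lambda_2|v|^2}$, then
\[
Q(g,G)\le C_\kappa\lambda_2\vv^2e^{-\min\{\lambda_1,\lambda_2\}|v|^2}.
\]
{\rm(b)} Let $\gamma\le0$. If $0\le g,G\le\vv^{-6}$ and $|D^2G|\le\vv^{-8}$, then $Q(g,G)\le C\vv^{-6}$.
\end{lemma}

\begin{proof}
In both cases $Q_{\rm ns}(g,G)\le C\vv^{\gamma_+}G$, so we only need to treat $Q_{\rm s}$.

(a) For $w\in\R^2$, we have
\[
\int_{\R^2}\big(\Delta_he^{-|\cdot|^2}(w)\big)_+|h|^{-2-2s}\dd h\le C\langle w\rangle^{-2-2s}.
\]
This follows from Taylor's formula where $|h|\le\langle w\rangle/2$, and from the integrability of the Gaussian elsewhere. Given $z$, put $\hat z=z/|z|$ and write $v=\zeta\hat z+w$ with $w\perp z$. By scaling,
\[
\int_{h\perp z}(\Delta_hG(v))_+|h|^{-2-2s}\dd h\le C_\kappa\lambda_2e^{-\lambda_2\zeta^2}\langle w\rangle^{-2-2s}.
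\]
Also $g(v+z)\le e^{-\lambda_1|w|^2}e^{-\kappa(\zeta+|z|)^2}$. In polar coordinates for $z$, we obtain
\[
Q_{\rm s}(g,G)\le C_\kappa\lambda_2e^{-\min\{\lambda_1,\lambda_2\}|v|^2}\int_{\mathbb S^2}\langle w\rangle^{-2-2s}\int_0^\infty\rho^{\gamma+2s+2}e^{-\kappa(\zeta+\rho)^2}\dd\rho\dd\hat z.
\]
The inner integral is at most $C_\kappa\vv^4$, since $-1<\gamma+2s+2\le4$. Finally, $\int_{\mathbb S^2}\langle w\rangle^{-2-2s}\dd\hat z\le C\vv^{-2}$.

(b) Treating $|h|\le\vv/2$ and $|h|>\vv/2$ separately, we find
\[
\Delta_hG(v)\le C\vv^{-6}\min\{1,|h|^2/\vv^2\}+\sum_\pm G(v\pm h)1_{\{|v|\ge1,\ |v\pm h|\le|v|/2\}}.
\]
The first term contributes at most $C\vv^{-6-2s}\int g(v+z)|z|^{\gamma+2s}\dd z\le C\vv^{-6}$. Where the second term is nonzero, we have $|h|\ge|v|/2\ge1/2$, and the plane $v+h^\perp$ is at distance at least $|v|/2$ from the origin. In particular $|z|\le3|v+z|$ for $z\perp h$. Hence
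\[
\frac1{|h|}\int_{z\perp h}g(v+z)k(h,z)\dd z\le C|v|^{-3-2s}\int_{z\perp h}|v+z|^{2s-5}\dd z\le C|v|^{-6}.
\]
Since $\int G\le C$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:upper}]
A Galilean change of frame preserves the form of \eqref{e:decay}, and it changes $|v|$ and $\dist(x,\Omega)/t$ by at most $|v_0|$. As $b<r^{-2}$ is arbitrary, we may therefore assume $v_0=0$. Fix $b'\in(b,r^{-2})$. For a small final time $\tau$, put
\[
\lambda=b'\log(1/\tau),\qquad A=N_0e^{\lambda r^2}=N_0\tau^{-b'r^2}.
\]
Then $\tau A\lambda\to0$ as $\tau\to0$. The constants below do not depend on $\tau$ or $\eps$.

\medskip
\textbf{Step 1: decay in velocity.} For $0\le t\le\tau$ and $\eps>0$, define
\[
G_1=A\exp\big(-\lambda|v|^2+t\vv^2/\tau\big),\qquad G_2=\eps\langle\eps x\rangle H(t,v).
\]
In case (a) of \eqref{e:decay}, take $H=\exp\big(-\frac{\eta_0}2|v|^2+\frac{\eta_0t}{4\tau}\vv^2\big)$ and set $j=2$. In case (b), take $H=e^{t/\tau}\vv^{-6}$ and set $j=0$. In both cases $\partial_tH\ge c\tau^{-1}\vv^jH$ and $f\le C\vv^{-1}H$.

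We claim that $f<G_1+G_2$. This holds at $t=0$, and it can fail only on the compact set where $\eps\langle\eps x\rangle\vv\le C$. On that set, $|v\cdot\nabla_xG_2|\le\eps|v|G_2\le CG_2$. At a first contact point, we would therefore have
\[
\tau^{-1}\vv^2G_1+(c\tau^{-1}\vv^j-C)G_2\le\cT f=Q(f,f)\le Q(f,G_1+G_2).
\]
At this time and position, write $f=f_1+f_2$ with $0\le f_i\le G_i$. Lemma \ref{l:upper} gives
\[
Q(f_1,G_1)\le CA\lambda\vv^2G_1,\qquad Q(f_2,G_1)\le CA\lambda\vv^jG_2,\qquad Q(f,G_2)\le C\vv^jG_2.
\]
For the middle estimate in case (b), we used $G_1+|D_v^2G_1|\le CA\lambda\vv^{-8}$. Since $\tau A\lambda\to0$, we reach a contradiction for small $\tau$. Letting $\eps\to0$, we conclude that
\begin{equation}\label{e:vupper}
f\le eAe^{-(\lambda-1)|v|^2}\qquad\text{on }[0,\tau]\times\R^6.
\end{equation}

\medskip
\textbf{Step 2: decay in space.} Fix $x_1$ with $V:=\dist(x_1,\Omega)/\tau>0$, and let $\ell=eAe^{-(\lambda-1)V^2}$. Consider the cone
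\[
E=\{(t,x):0\le t\le\tau,\ |x-x_1|\le V(\tau-t)\}.
\]
By continuity, $f$ vanishes over its base. By \eqref{e:decay}, $Q_{\rm ns}(f,f)\le C_5\vv^2f$ for some $C_5>0$. Put $M=2C_5\langle V\rangle^2$.

Suppose that the maximum of $e^{-Mt}f$ on $E\times B_V(0)$ exceeds $\ell$. It is attained at a point $(t,x,v)$ with $t>0$. The backward characteristic from this point stays in $E$, so $\cT f\ge Mf$ there. By \eqref{e:vupper}, $v$ is a global maximum of $f(t,x,\cdot)$, so $Q_{\rm s}(f,f)\le0$. Hence $\cT f\le Mf/2$, a contradiction.

Thus $f(\tau,x_1,v)\le e^{M\tau}\ell$ for $|v|\le V$. For small $\tau$ we have $M\tau\le1+V^2$. Together with \eqref{e:vupper}, this gives
\[
f(\tau,x,v)\le e^2A\exp\big(-(\lambda-2)\max\{|v|^2,\dist(x,\Omega)^2/\tau^2\}\big)
\]
for all $x$ and $v$. The theorem follows, because $\lambda-2\ge b\log(1/\tau)$ and $e^2A\le1/\tau$ for small $\tau$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:varadhan}]
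Assumption \eqref{e:decay} implies \eqref{e:hydro}. For every $x_0\in\Omega$ and $r'<r$, continuity gives \eqref{e:core} with velocity radius $r'$ and some $a,\delta>0$. The lower bounds in \eqref{e:varadhan} and \eqref{e:tail} follow from \eqref{e:density} and \eqref{e:short}, on letting $r'\to r$, $b\to r^{-2}$, and $|x-x_0|\to\dist(x,\Omega)$.

The upper bound in \eqref{e:tail} is immediate from Theorem \ref{t:upper}. For \eqref{e:varadhan}, put $V=\dist(x,\Omega)/t$ and use $\max\{|v|^2,V^2\}\ge\eps|v|^2+(1-\eps)V^2$. Integrating in $v$ gives $\int f\dd v\le C_\eps t^{(1-\eps)bV^2-C}$ for small $t$. Let $t\to0$, and then let $\eps\to0$ and $b\to r^{-2}$.
\end{proof}

\end{document}
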